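\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\exn}{\mathbb{E}\,}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}

\newcommand{\proof}[1]{{{\em Proof}#1.}}
\newcommand{\eproof}{\hfill$\Box$\par\medskip\smallskip}

\begin{document}
\title{On closed-form series for the ruin time in the Sparre Andersen model with general claim sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For exponential claims, Borovkov and Dickson expressed the law of the ruin time as a series in the convolution powers of an arbitrary inter-claim time distribution. We find all claim size distributions for which a formula of this kind exists. A series with at most $m$ convolution powers in each term exists if and only if the Laplace transform of the claim size is rational of degree at most $m$, and this criterion holds for each fixed initial surplus. In the rational case we give the series explicitly, jointly with the number of claims and the deficit at ruin. In all other cases the law of the ruin time from zero surplus does not even satisfy a renewal or algebraic equation with such series as coefficients.
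\end{abstract}

\section{Introduction}

Consider an insurer with initial surplus $u\ge0$ and premium rate $c>0$, who pays a claim of size $X_j$ at time $T_0+\dots+T_j$, $j\ge0$. The surplus and the ruin time are
\[
U(t)=u+ct-\sum_{j:\,T_0+\dots+T_j\le t}X_j,\qquad \tau=\inf\{t>0:\,U(t)<0\},
\]
and $N$ will denote the index of the claim that causes ruin. All the variables $X_j,T_j$ are positive and independent. The claims have law $G$, the delay $T_0$ has law $F_0$, and $T_1,T_2,\dots$ have law $F$. This is the {\em delayed\/} Sparre Andersen model. We obtain the {\em ordinary\/} model by deleting the zeroth claim, that is, by setting $T_0=X_0=0$ and $F_0=\delta_0$. No moment or net profit condition is imposed.

For Poisson arrivals, a series for the density of $\tau$ is given in \cite{DW}. For exponential claims, Borovkov and Dickson \cite{BD} extended the result of \cite{DHZ} from Erlang to arbitrary inter-claim densities by means of Kendall's identity, and the number of claims was included in \cite{LSW}. The closest later work is that of Shi and Landriault \cite{SL}, who used the multivariate Lagrange expansion to treat claims distributed as a combination of exponentials. Lee \cite{Lee} announced a joint density of the ruin time and the deficit for Coxian claims, in a model allowing dependence.

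The strength of the formula in \cite{BD} is that $F$ is arbitrary and enters only through its convolution powers. We ask how far this can be taken. Write $|\bt|=t_1+\dots+t_r$ and $F^{*0}=\delta_0$. By a {\em series of order\/} $m\ge1$ we mean a signed measure, depending on $F$, of the form
\begin{equation}
R(A)=\sum_{r=1}^m\ \sum_{n_1,\dots,n_r\ge0}\int \mathbf{1}_A(v+|\bt|)\,K_{\bn}(v,\bt)\,F_0(dv)\prod_{i=1}^rF^{*n_i}(dt_i),
\label{Ser}
\end{equation}
where the sums and integrals converge absolutely for bounded $A$. The kernels $K_{\bn}$ are locally bounded real Borel functions. They may depend on $u,c,G,F_0$ in any way, but not on $F$. The formula in \cite{BD} is a series of order one.

We prove that the least order of a series for the law of $\tau$ is exactly the degree of the Laplace transform of $G$, taken to be infinite when the transform is not rational. Theorem~1 gives the series for every rational transform, including those with complex or repeated poles, and so for all phase-type and matrix-exponential claims. Theorem~2 shows that neither this class of claims nor the order can be improved. Theorem~3 rules out implicit formulae for the remaining claim laws when $u=0$.

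\section{The main results}

For a finite complex measure $\rho$, let $\|\rho\|$ be its total variation norm and $\hat\rho(s)=\int e^{-sx}\rho(dx)$. Functions are identified with the measures of which they are densities. Denote by $\cM_+$ and $\cM_-$ the convolution algebras of finite complex measures on $[0,\infty)$ and $(-\infty,0]$, and put
\[
\Pi\rho=\rho|_{(0,\infty)}-\rho((0,\infty))\,\delta_0 .
\]
For $H\in\cM_-$ with $\|H\|<1$, define
\begin{equation}
\nu_H=\sum_{n=1}^\infty\frac{(G*H)^{*n}}{n},\qquad
\mu_H=\sum_{r=0}^\infty\frac{(\Pi\nu_H)^{*r}}{r!}.
\label{Mu}
\end{equation}
Then, for $\re s\ge0$,
\[
\hat\mu_H(s)=\frac{\omega_H(0)}{\omega_H(s)},\qquad\text{where}\quad
\omega_H(s)=\exp\Bigl\{-\int_{(0,\infty)}e^{-sx}\nu_H(dx)\Bigr\}.
\]
We use Spitzer's identity \cite{Sp} in the following form. {\em Let $H$ be positive with mass $q\in(0,1)$. Let $S_n$ be a random walk started at zero with step law $G*H/q$, and let $\zeta$ be independent of it, with $\pr(\zeta\ge n)=q^n$, $n\ge0$. Then $M=\max_{0\le n\le\zeta}S_n$ has law $\mu_H$.}

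\subsection{Claims with a rational transform}

Suppose that
\begin{equation}
\hat G(s)=\frac{P(s)}{Q(s)},\qquad Q(s)=\prod_{i=1}^m(s+\lambda_i),\qquad \re\lambda_i>0,
\label{Rat}
\end{equation}
where $P$ is a polynomial of degree less than $m$. Every rational $\hat G$ has this form, and its degree is the least possible $m$. The law $G$ then has a density $g$, which is an exponential polynomial. For $j\ge1$ and $x,t\ge0$, put
\[
k_{j,0}(x,t)=\frac{x^{j-1}}{j!}\sum_{i=1}^me^{-\lambda_ix},\qquad
k_{j,n}(x,t)=\frac{x^{j}}{j!\,n}\,g^{*n}(x+ct),\quad n\ge1.
\]
Below, $D=\partial/\partial x$ (one-sided at zero), and these functions are convolved in the variable $x\in[0,\infty)$.

\begin{theorem}
Assume \eqref{Rat} and let $\theta\ge0$. In the delayed model, for all $F_0$ and $F$, the measure $\exn[e^{\theta U(\tau)};\,\tau\in A]$ equals the series \eqref{Ser} of order $m$ with
\begin{multline}
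K_{\bn}(v,\bt)=\frac{(-1)^{r-1}}{r!\,Q(\theta)}
\sum_{\substack{j_1,\dots,j_r\ge1\\ |\bj|\le m}}P(D)(D-\theta)^{|\bj|-1}\\
\bigl[k_{j_1,n_1}(\cdot,t_1)*\dots*k_{j_r,n_r}(\cdot,t_r)\bigr](x)\Big|_{x=u+cv}.
\label{Main}
\end{multline}
In the ordinary model the same holds with $Q(D)$ in place of $P(D)$. In both models, the terms with $|\bn|=n$ add up to $\exn[e^{\theta U(\tau)};\,\tau\in A,\,N=n]$.
\end{theorem}

The choice $\theta=0$ gives the law of $\tau$. No roots of Lundberg's equation appear in \eqref{Main}.

\medskip

\proof{} We start from the classical fact that $Q\omega_H$ is a polynomial (see e.g.\ \cite{Co}). Its logarithm is linear in the convolution powers of $F$, and on exponentiating we may discard all terms of degree above $m$. This amounts to Newton's identities for the roots. Symmetric functions of such roots have been used for lattice paths in \cite{Ba} and for queues in \cite{Ob}.

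\medskip

(i) Let $\dot g$ be the finite measure $g(0+)\delta_0+g'(x)dx$. Since $D^lg^{*n}=\dot g^{*l}*g^{*(n-l)}$ for $n>l$, each derivative of $g^{*n}$ is bounded on $(0,\infty)$ uniformly in $n$. Hence each $x$-derivative of the convolutions in \eqref{Main} is bounded by a polynomial in $x$, uniformly in $\bn$ and $\bt$. As $\sum_nF^{*n}([0,t])<\infty$, the series \eqref{Ser} converges absolutely. The same bounds justify the termwise operations below.

Fix $z\in(0,1)$ and $\kappa\ge0$. Let $H$ be the image of $ze^{-\kappa t}F(dt)$ under $t\mapsto-ct$, and write $\omega=\omega_H$. On the imaginary axis,
\[
1-\hat G\hat H=e^{-\hat\nu_H}=\omega\,\omega_-,\qquad
\omega_-(s)=\exp\Bigl\{-\int_{(-\infty,0]}e^{-sx}\nu_H(dx)\Bigr\},
\]
so that $Q\omega=(Q-P\hat H)/\omega_-$ there. The two sides are analytic in the right and left half-planes respectively, are continuous up to the axis, and are $O(1+|s|^m)$. By the theorems of Morera and Liouville, $V=Q\omega$ is a polynomial of degree at most $m$.

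Put
\[
\pi_j(x)=\sum_{n=0}^\infty z^n\int e^{-\kappa t}k_{j,n}(x,t)F^{*n}(dt).
\]
The terms with $n\ge1$ add up to the density of $x^j\nu_H(dx)/j!$ on $(0,\infty)$. The term with $n=0$ has transform $j^{-1}\sum_i(s+\lambda_i)^{-j}$. Therefore, for $s>0$ and $|h|<s$,
\[
\frac{V(s-h)}{V(s)}=\exp\Bigl\{-\sum_{j=1}^\infty h^j\hat\pi_j(s)\Bigr\}.
\]
The left side is a polynomial in $h$ of degree at most $m$. For every $h$ it thus equals the Taylor polynomial of degree $m$ of the right side. Taking $h=s-\theta\ne0$ gives
\begin{equation}
\frac{1-V(\theta)/V(s)}{s-\theta}
=\sum_{r=1}^m\frac{(-1)^{r-1}}{r!}\sum_{\substack{j_1,\dots,j_r\ge1\\ |\bj|\le m}}(s-\theta)^{|\bj|-1}\prod_{i=1}^r\hat\pi_{j_i}(s).
\label{Newt}
\end{equation}

(ii) Let $\psi(x)=\exn[z^Ne^{-\kappa\tau+\theta U(\tau)};\,\tau<\infty]$ in the ordinary model with initial surplus $x$. Its transform is given by the Pecherskii--Rogozin identity, whose short derivation we recall (cf.\ \cite{AK}). The weight $z^ne^{-\kappa(T_1+\dots+T_n)}$ turns the law of the first $n$ increments $X_i-cT_i$ into that of the first $n$ steps of Spitzer's walk on the event $\{\zeta\ge n\}$. The strong Markov property at the first passage over $x$ therefore gives
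\[
\exn[e^{-\theta(M-x)};\,M>x]=\psi(x)\,\exn e^{-\theta M}.
\]
The transform of the left side is $\exn(e^{-\theta M}-e^{-sM})/(s-\theta)$, whence
\[
\hat\psi(s)=\frac{1-\omega(\theta)/\omega(s)}{s-\theta}=\frac{Q(\theta)-Q(s)V(\theta)/V(s)}{(s-\theta)Q(\theta)}.
\]
In the delayed model, given $T_0=v$, the same expectation equals $e^{-\kappa v}\Psi(u+cv)$, where $\Psi(x)=\exn[e^{-\theta(X_0-x)};\,X_0>x]+(g*\psi)(x)$. Thus
\[
\hat\Psi(s)=\frac{\hat G(\theta)-\hat G(s)}{s-\theta}+\hat G(s)\hat\psi(s)
=\frac{P(\theta)-P(s)V(\theta)/V(s)}{(s-\theta)Q(\theta)}.
\]

(iii) Up to an added polynomial in $s$, the last expression is $P(s)/Q(\theta)$ times \eqref{Newt}. Also up to an added polynomial, multiplying a transform by $s$ corresponds to applying $D$. So the transforms of the two sides of
\begin{equation}
\Psi(x)=\sum_{r=1}^m\frac{(-1)^{r-1}}{r!\,Q(\theta)}\sum_{|\bj|\le m}P(D)(D-\theta)^{|\bj|-1}(\pi_{j_1}*\dots*\pi_{j_r})(x)
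\label{Psi}
\end{equation}
differ by a polynomial. Both transforms vanish as $s\to\infty$, so they coincide. By right-continuity, \eqref{Psi} holds for every $x\ge0$. The same argument gives \eqref{Psi} for $\psi$, with $Q(D)$ in place of $P(D)$. It remains to put $x=u+cv$, compare the coefficients of $z^n$, invert the Laplace transform in $\kappa$, and integrate with respect to $F_0(dv)$. \eproof

\subsection{The converse}

From now on $G$ is an arbitrary law on $(0,\infty)$. Let $Y=u+cT_0-X_0$. We exclude the trivial case $\pr(Y\ge0)=0$, in which $\tau=T_0$. It cannot occur in the ordinary model or under \eqref{Rat}.

\begin{theorem}
In either model, fix $u\ge0$, $c>0$, $G$ and $F_0$ with $\pr(Y\ge0)>0$. There is a series of order $m$ that equals the law of $\tau$ for all absolutely continuous $F$ if and only if $\hat G$ is rational of degree at most $m$.
\end{theorem}

\proof{} Sufficiency is Theorem~1. Suppose that such a series exists, but that $\hat G$ is not rational of degree at most $m$. We first show that the series forces a determinantal identity of size $m+1$. From it we obtain a continuation of $\hat G$ to $\mathbb{C}_-=\{\re s<0\}$, where Lundberg's equation can be given $m+1$ distinct roots. We then move one root by changing $H$, and reach a contradiction.

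We need some notation. Put $w(x)=\pr(Y\ge x)$ and $\Lambda(\rho)=\int w\,d\rho$ for $\rho\in\cM_+$. Let
\[
\Delta_k=\prod_{1\le i<j\le k}(\partial_j-\partial_i),
\]
acting in the sense of distributions. Let $\cS$ be the class of smooth complex functions on $\mathbb{R}$ that vanish on $[0,\infty)$ and are integrable together with all their derivatives. It is stable under convolution with $\cM_-$. For $\sigma\in\mathbb{C}_-$, let $e_\sigma(x)=e^{\sigma x}\mathbf{1}_{\{x>0\}}$, so that $\hat e_\sigma(s)=1/(s-\sigma)$. For $\chi\in\cS$,
\begin{equation}
(e_\sigma*\chi)(x)=\hat\chi(\sigma)e^{\sigma x},\qquad x\ge0.
\label{Div}
\end{equation}
In particular, $e_\sigma*\chi\in\cS$ when $\hat\chi(\sigma)=0$.

\medskip

(i) For $\by\in(-\infty,0]^n$, put $S_k=\sum_{i=1}^k(X_i+y_i)$ and
\[
h_n(\by)=\pr\Bigl(\max_{0\le k<n}S_k\le Y\Bigr)-\pr\Bigl(\max_{0\le k\le n}S_k\le Y\Bigr).
\]
This is the probability that $N=n$, given $-cT_i=y_i$ for $1\le i\le n$. Note that $h_n(\by')\to h_n(\by)$ as $\by'\uparrow\by$. Let $\bar h_n$ be the symmetrisation of $h_n$. For positive $H$, Spitzer's identity gives
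\begin{equation}
\Phi(H):=\Lambda(\mu_H)=w(0)-\sum_{n=1}^\infty\int\bar h_n\,dH^{\otimes n}.
\label{Phi}
\end{equation}
Both sides are power series in $H$ that converge for $\|H\|<1$, and the positive measures span $\cM_-$. Hence \eqref{Phi} holds for all $H\in\cM_-$ with $\|H\|<1$.

Fix $t$ and take $F=\varepsilon F_1+(1-\varepsilon)F_2$, where $F_1$ and $F_2$ are absolutely continuous laws on $(0,t]$ and $(t,\infty)$. Compare the coefficients of $\varepsilon^n$ in $\pr(\tau\le t)$ and in \eqref{Ser} with $A=[0,t]$. Both are integrals with respect to $F_1^{\otimes n}$. The first integrand is the conditional probability of $\{N=n,\,\tau\le t\}$ given $T_1,\dots,T_n$. The second is a finite sum of bounded functions, each of which depends on the $n$ variables only through their sums over the blocks of a partition with at most $m$ blocks. As $F_1$ is arbitrary, polarisation shows that the symmetrised integrands agree a.e.\ on $(0,t)^n$.

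Among any $m+1$ variables, two lie in the same block, and a function depending on these two only through their sum is annihilated by the corresponding $\partial_j-\partial_i$. So, for $n>m$, the operator $\Delta_{m+1}$ annihilates the second symmetrised integrand, and hence the first. Letting $t\to\infty$ and using bounded convergence, we get
\begin{equation}
\Delta_{m+1}\bar h_n=0\quad\text{on }(-\infty,0)^n,\qquad n>m.
\label{Van}
\end{equation}

(ii) For $\chi_0,\dots,\chi_m\in\cS$, consider the sum over the permutations $p$ of $\{0,\dots,m\}$
\[
\mathcal{D}=\sum_p\mathrm{sgn}(p)\,\frac{\partial^{m+1}}{\partial\varepsilon_0\cdots\partial\varepsilon_m}
\Phi\Bigl(H+\sum_{i=0}^m\varepsilon_i\chi_i^{(p(i))}\Bigr)\Big|_{\varepsilon_0=\dots=\varepsilon_m=0}.
\]
By \eqref{Phi} and Vandermonde's formula,
\[
\mathcal{D}=-\sum_{n>m}\frac{n!}{(n-m-1)!}\int\bar h_n\,d\bigl[\Delta_{m+1}(\chi_0\otimes\dots\otimes\chi_m)\otimes H^{\otimes(n-m-1)}\bigr].
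\]
By \eqref{Van}, this is zero when $H$ and the $\chi_i$ belong to $C_c^\infty(-\infty,0)$. Approximation in $L^1$ (of the $\chi_i$ together with $m$ derivatives) extends this to $\chi_i\in\cS$ and absolutely continuous $H$. For general $H$, convolve it with the uniform law on $(-\varepsilon,0)$, let $\varepsilon\downarrow0$, and use the one-sided continuity of $h_n$. Thus $\mathcal{D}=0$ whenever $\|H\|<1$.

Now compute $\mathcal{D}$ from \eqref{Mu}. Put $\Gamma_H=G*\sum_{n\ge0}(G*H)^{*n}$. The $k$th derivative of $\Pi\nu_H$ in directions $\eta_1,\dots,\eta_k$ is
\[
(k-1)!\,\Pi(\Gamma_H^{*k}*\eta_1*\dots*\eta_k).
\]
The mixed derivative of the exponential $\mu_H$ is $\mu_H$ convolved with a sum, over the partitions of $\{0,\dots,m\}$, of convolution products of such terms. If $i\ne i'$ lie in one block, then exchanging $p(i)$ and $p(i')$ leaves $\chi_i^{(p(i))}*\chi_{i'}^{(p(i'))}$ unchanged and reverses $\mathrm{sgn}(p)$. Only the partition into singletons survives, and so
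\begin{equation}
\Lambda\Bigl(\mu_H*\det\bigl[\Pi(\Gamma_H*\chi_i^{(j)})\bigr]_{i,j=0}^m\Bigr)=0,\qquad \|H\|<1,\quad\chi_i\in\cS,
\label{Det}
\end{equation}
the determinant being taken in the algebra $\cM_+$.

\medskip

(iii) Take $H=0$, so that $\mu_H=\delta_0$ and $\Gamma_H=G$. For $\chi\in\cS$, put $a=G*\chi$ and
\[
L_j(s)=\int_0^\infty(e^{-sx}-1)a^{(j)}(x)\,dx,\qquad C_j=\int_0^\infty a^{(j)}(x)\,dx.
\]
Here $L_j$ is the transform of $\Pi a^{(j)}$, and integration by parts gives $L_j-L_{j+1}/s=-C_j$. Column operations on the transforms thus replace each row of the matrix in \eqref{Det} with $(-C_0,\dots,-C_{m-1},\Pi a^{(m)})$. So \eqref{Det} says that the $m+1$ linear functionals of $\chi$
\[
C_0,\ \dots,\ C_{m-1},\quad \Lambda(\Pi a^{(m)})=-\exn\Bigl[\int_Y^\infty a^{(m)}(x)\,dx;\ Y\ge0\Bigr]
\]
are linearly dependent on $\cS$. Applying the dependence to $\chi'(\cdot+y)$, we find constants $q_0,\dots,q_m$, not all zero, such that
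\[
\sum_{j<m}q_ja^{(j)}(y)+q_m\exn[a^{(m)}(y+Y);\,Y\ge0]=0,\qquad y\ge0.
\]
Fix $\chi\in\cS$ with $\hat\chi(0)=1$, and set
\[
\beta(y)=\sum_{j<m}q_j\chi^{(j)}(y)+q_m\exn[\chi^{(m)}(y+Y);\,Y\ge0],\qquad\alpha=G*\beta.
\]
Then $\beta\in\cS$, and the preceding identity says that $\alpha\in\cS$ as well. Moreover,
\[
\hat\beta(s)=\hat\chi(s)\Bigl(\sum_{j<m}q_js^j+q_ms^m\exn[e^{sY};\,Y\ge0]\Bigr)\not\equiv0,
\]
as one sees from the leading term at $s=0$, using $\pr(Y\ge0)>0$.

\medskip

(iv) The functions $\hat\alpha,\hat\beta$ are bounded and analytic in $\mathbb{C}_-$, and continuous on its closure. By the uniqueness theorem of F.~and M.~Riesz, $\hat\beta\ne0$ a.e.\ on the imaginary axis. So $\gamma=\hat\alpha/\hat\beta$ is meromorphic in $\mathbb{C}_-$ and has boundary values $\hat G$ a.e. It is a pseudocontinuation of $\hat G$ in the sense of \cite{DSS}.

We claim that $\gamma$ takes some value $b$ with $|b|>1$ more than $m$ times, counting multiplicity. If not, choose among these values one, say $b_0$, that is taken the largest number $k\le m$ of times. Surround the solutions of $\gamma=b_0$ by small disjoint discs. By Rouch\'e's theorem, every $b$ near $b_0$ is taken $k$ times in the discs, and therefore nowhere else. Hence $1/(\gamma-b_0)$ is bounded outside the discs. Let $W$ be the sum of its principal parts, a rational function of degree $k$. The functions
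\[
\frac1{\gamma-b_0}-W\quad\text{and}\quad\frac1{\hat G-b_0}-W
\]
are bounded and analytic in the left and right half-planes respectively, and have the same boundary values a.e. By dominated convergence and Morera's theorem, they form one bounded entire function, that is, a constant. Then $\hat G$ is rational of degree $k\le m$, contrary to our assumption. This proves the claim.

The critical values of $\gamma$ and its values at the zeros of $\hat\beta$ form a countable set. Moving $b$ slightly to avoid this set, and putting $z=1/b$, we obtain distinct $s_0,\dots,s_m\in\mathbb{C}_-$ with
\begin{equation}
\hat\beta(s_i)=z\hat\alpha(s_i)\ne0,\qquad 0<|z|<1.
\label{Roots}
\end{equation}

(v) Suppose that $\|H\|<1$ and that $\hat\beta-\hat\alpha\hat H$ vanishes at distinct points $\sigma_0,\dots,\sigma_m\in\mathbb{C}_-$ at which $\hat\alpha\ne0$. By \eqref{Div}, $\chi_i=e_{\sigma_i}*(\beta-\alpha*H)$ belongs to $\cS$. Since
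\[
\Gamma_H*(\beta-\alpha*H)=\Gamma_H*(\delta_0-G*H)*\beta=\alpha,
\]
another use of \eqref{Div} gives $\Pi(\Gamma_H*\chi_i^{(j)})=\sigma_i^j\,\hat\alpha(\sigma_i)\,\Pi e_{\sigma_i}$. Substitute this in \eqref{Det}, and cancel the factors $\hat\alpha(\sigma_i)$ and the non-zero Vandermonde determinant. We get
\begin{equation}
\Lambda(\mu_H*\Pi e_{\sigma_0}*\dots*\Pi e_{\sigma_m})=0.
\label{Prod}
\end{equation}
Note that $\sigma\Pi e_\sigma$ has transform $s/(s-\sigma)$.

We now move the root $s_0$. For $\sigma$ near $s_0$, put
\[
H=z\delta_0+\varepsilon\,e_{s_0}*(\beta-z\alpha),\qquad\varepsilon=\frac{\sigma-s_0}{\hat\alpha(\sigma)}.
\]
By \eqref{Div} and \eqref{Roots}, $H\in\cM_-$ and $\|H\|<1$. The function
\[
\hat\beta(s)-\hat\alpha(s)\hat H(s)=\frac{\hat\beta(s)-z\hat\alpha(s)}{s-s_0}\,\bigl(s-s_0-\varepsilon\hat\alpha(s)\bigr)
\]
vanishes at $\sigma,s_1,\dots,s_m$, so \eqref{Prod} applies to these points. On the imaginary axis we have $\hat G\hat\beta=\hat\alpha$, and hence
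\[
1-\hat G(s)\hat H(s)=\bigl(1-z\hat G(s)\bigr)\cdot\frac{s-\sigma}{s-s_0}\cdot\Bigl(1-\varepsilon\,\frac{\hat\alpha(s)-\hat\alpha(\sigma)}{s-\sigma}\Bigr).
\]
The three factors have the form $1-\hat\eta$, with $\eta$ equal to
\[
zG,\qquad(\sigma-s_0)e_{s_0},\qquad\varepsilon\bigl(e_\sigma*\alpha-\hat\alpha(\sigma)e_\sigma\bigr)
\]
respectively. For $\sigma$ near $s_0$ these measures have norm less than one. The first two are carried by $(0,\infty)$ and the third, by \eqref{Div}, is carried by $(-\infty,0]$. The three factors and their product have positive real parts, so their principal logarithms add. Thus $\nu_H$ is the sum of the three series $\sum_n\eta^{*n}/n$, and restriction to $(0,\infty)$ gives
\[
\omega_H(s)=\bigl(1-z\hat G(s)\bigr)\frac{s-\sigma}{s-s_0}.
\]

(vi) Define $\rho\in\cM_+$ by
\[
\hat\rho(s)=\frac1{1-z\hat G(s)}\prod_{i=0}^m\frac s{s-s_i}.
\]
Up to a non-zero constant factor, the measure in \eqref{Prod} has transform
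\[
\hat\rho(s)\Bigl(\frac{s-s_0}{s-\sigma}\Bigr)^2=\hat\rho(s)\sum_{j=0}^\infty(j+1)(\sigma-s_0)^j\,\hat e_{s_0}(s)^j,
\]
and the corresponding series of measures converges in norm. As \eqref{Prod} holds for all $\sigma$ near $s_0$, we get $\Lambda(\rho*e_{s_0}^{*j})=0$ for all $j\ge0$. In terms of the bounded function $w_\rho(y)=\int w(x+y)\rho(dx)$, this reads
\[
w_\rho(0)=0,\qquad\int_0^\infty y^{j-1}e^{s_0y}w_\rho(y)\,dy=0,\quad j\ge1.
\]
The Laplace transform of $w_\rho$ therefore vanishes, and $w_\rho=0$ a.e. Since $w_\rho$ is left-continuous, it vanishes everywhere on $[0,\infty)$. Consequently $\Lambda(\rho*\eta)=0$ for every $\eta\in\cM_+$. For $\varepsilon>0$, choose
\[
\hat\eta(s)=\bigl(1-z\hat G(s)\bigr)\prod_{i=0}^m\frac{s-s_i}{s+\varepsilon}.
\]
This gives $\Lambda\bigl((\delta_0-\varepsilon e_{-\varepsilon})^{*(m+1)}\bigr)=0$. As $\varepsilon\downarrow0$, the Erlang laws $(\varepsilon e_{-\varepsilon})^{*j}$, $j\ge1$, escape to infinity, where $w$ tends to zero. In the limit, $w(0)=\pr(Y\ge0)=0$, which is the required contradiction. \eproof

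\subsection{Implicit formulae}

When there is no series for the law of $\tau$, one might still hope for a renewal equation whose ingredients are series of finite order. The next result excludes this, together with all equations of higher degree, at $u=0$. In particular, no such equation can hold non-trivially for every $u$. We make no claim here about a single fixed $u>0$.

\begin{theorem}
Let $\mathsf{P}(A)=\pr(\tau\in A)$ in the ordinary model with $u=0$, and suppose that $\hat G$ is not rational. If $R_0,\dots,R_d$ are series of finite order such that
\[
R_0+R_1*\mathsf{P}+\dots+R_d*\mathsf{P}^{*d}=0
\]
for all absolutely continuous $F$, then $R_0=\dots=R_d=0$ for all such $F$.
\end{theorem}

\proof{} We map the equation to an algebra in which series of finite order become polynomials, while $\delta_0-\mathsf{P}$ becomes an exponential.

\medskip

(i) After an invertible linear change of the coefficients, we may assume that $\sum_iR_i*(\delta_0-\mathsf{P})^{*i}=0$, where all the $R_i$ have order $m$. Any series of order $m$ can be written as
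\[
R(A)=\sum_{n=0}^\infty\int\mathbf{1}_A(|\bt|)\,\varphi_n(-c\bt)\,F^{\otimes n}(d\bt)
\]
with symmetric, locally bounded $\varphi_n$. As in the proof of \eqref{Van}, $\Delta_{m+1}\varphi_n=0$ for $n>m$. Attach to $R$ the formal power series $R[H]=\sum_n\int\varphi_n\,dH^{\otimes n}$, for real $H\in C_c^\infty(-\infty,0)$. Since now $Y=0$, formula \eqref{Phi} shows that the formal series attached in the same way to $\delta_0-\mathsf{P}$ is
\[
\mu_H(\{0\})=e^{-L[H]},\qquad L[H]=\nu_H((0,\infty)).
\]
Here $L$ has order one.

Take $F=\varepsilon F_1+(1-\varepsilon)F_2$ as before, with $F_1$ fixed and of bounded support. Evaluate the equation on $[0,t]$, and extract the coefficient of $\varepsilon^n$ for $t$ so large that $F_1$ and $F_1^{*n}$ are carried by $[0,t]$. This gives, degree by degree,
\begin{equation}
\sum_{i=0}^dR_i[H]\,e^{-iL[H]}=0
\label{Form}
\end{equation}
for non-negative $H$. Each homogeneous term is a polynomial in $H$, so \eqref{Form} holds for signed $H$ too.

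\medskip

(ii) Let $\cB_k$ be the space of symmetric, locally bounded Borel functions on $(-\infty,0)^k$, modulo those annihilated by $\Delta_k$, and let $\cB_0=\mathbb{R}$. The operator $\Delta_{k+l}$ is divisible by the operator $\Delta_k$ in any $k$ of its variables. So the symmetrised tensor product makes $\cB=\bigoplus_k\cB_k$ a commutative algebra.

Fix $H$. The coefficient of $\varepsilon^l\xi^k$ in $R[\varepsilon H+\xi\chi]$ has the form $\int\varphi\,d\chi^{\otimes k}$ with $\varphi$ symmetric. Replacing it with the class of $\varphi$ in $\cB_k$ defines a homomorphism from formal series to $\cB[[\varepsilon,\xi]]$. A series of order $m$ is sent to a polynomial in $\xi$ of degree at most $m$. In particular, $L$ is sent to $L[\varepsilon H]+\ell\xi$ with $\ell\in\cB[[\varepsilon]]$. The constant term $\ell_0$ of $\ell$ is the class of $y\mapsto\overline G(-y)$, where $\overline G(x)=G((x,\infty))$.

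No power of $\ell_0$ vanishes. Indeed, $\ell_0^K=0$ means that $\Delta_K\prod_i\overline G(-y_i)=0$. Testing on products of functions of one variable, we see that $\overline G,\overline G',\dots,\overline G^{(K-1)}$ are then linearly dependent distributions on $(0,\infty)$. This would make $\overline G$ an exponential polynomial and $\hat G$ rational.

\medskip

(iii) The image of \eqref{Form} has the form
\[
\sum_{i=0}^d\sum_{j=0}^mb_{ij}\,\xi^je^{-i\ell\xi}=0,\qquad b_{ij}\in\cB[[\varepsilon]],
\]
where $b_{i0}=R_i[\varepsilon H]e^{-iL[\varepsilon H]}\in\mathbb{R}[[\varepsilon]]$. For $m<k\le K$, multiply the coefficient of $\xi^k$ by $k!\,\ell^{K-k}$ to get
\[
\sum_{i=1}^d\sum_{j=0}^m\frac{k!}{(k-j)!}(-i)^{k-j}\;b_{ij}\,\ell^{K-j}=0.
\]
The real sequences $k\mapsto(-i)^{k-j}k!/(k-j)!$, $k>m$, are linearly independent. So are their restrictions to $m<k\le K$ when $K$ is large. Hence $b_{i0}\ell^K=0$ for $i\ge1$. Since $\ell_0^K\ne0$, inspection of the lowest power of $\varepsilon$ gives $b_{i0}=0$, that is, $R_i[\varepsilon H]=0$. As $H$ is arbitrary, the functions $\varphi_n$ of $R_i$ vanish a.e. Thus $R_i=0$ for absolutely continuous $F$ and $i\ge1$, and the equation then gives $R_0=0$. \eproof

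\section{Examples}

Throughout this section $\theta=0$ and $x=u+cv$.

\subsection{Exponential claim sizes}

Here $m=1$, $P=\lambda$ and $Q(s)=s+\lambda$. Only $r=j_1=1$ occurs in \eqref{Main}, so $K_0=e^{-\lambda x}$ and
\[
K_n(v,t)=\frac xn\,g^{*n}(x+ct)=\frac{x}{x+ct}\,\frac{(\lambda(x+ct))^n}{n!}\,e^{-\lambda(x+ct)},\qquad n\ge1.
\]
When $F_0$ and $F$ have densities, \eqref{Ser} with these kernels is Theorem~1 of \cite{BD}.

\subsection{Claim sizes with a transform of degree two}

Let $m=2$, and let $F$ have density $f$. Then \eqref{Psi} becomes
\[
\Psi=\frac{P(D)}{\lambda_1\lambda_2}\Bigl[\pi_1+\frac12D\bigl(x\pi_1-\pi_1*\pi_1\bigr)\Bigr].
\]
For Erlang(2) claims with rate $\lambda$ we have $P=\lambda_1\lambda_2=\lambda^2$. Put
\[
B(x,t)=\sum_{n=1}^\infty\frac{\lambda^{2n}x(x+ct)^{2n-1}}{(2n)!}\,f^{*n}(t).
\]
Given $T_0=v$, the ruin time has an atom $(1+\lambda x)e^{-\lambda x}$ at $v$. Its density at $v+t$, $t>0$, is
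\begin{multline*}
e^{-\lambda(x+ct)}\biggl\{2B(x,t)+(D-\lambda)\biggl[xB(x,t)-4\int_0^xB(y,t)\,dy\\
-2\int_0^x\!\!\int_0^tB(y,t')B(x-y,t-t')\,dt'\,dy\biggr]\biggr\}.
\end{multline*}
By Theorem~2, the products of two convolution powers in the last term cannot be eliminated, whatever the value of $u$.

For any transform of degree two, the formula for the ordinary model is especially short at $u=0$. Using $\pi_1(0)=2$, we find
\[
\psi(0)=1-\frac{\pi_1'(0)^2-\pi_1''(0)}{2\lambda_1\lambda_2}.
\]
The density of $\tau$ is therefore
\[
p_\tau=\frac{(\lambda_1+\lambda_2)a_0+a_1-\frac12\,a_0*a_0}{\lambda_1\lambda_2},\qquad
a_l(t)=\sum_{n=1}^\infty\frac{(g^{*n})^{(l)}(ct)}{n}\,f^{*n}(t).
\]

\subsection{Claim sizes with a non-rational transform}

Theorem~2 excludes series of every finite order for Pareto and lognormal claims, for gamma claims with non-integer shape, and for all bounded claims. A series of infinite order is always available, as a direct rewriting of Spitzer's identity. Indeed, $\psi(x)=\mu_H((x,\infty))$ and $\Psi(x)=(G*\mu_H)((x,\infty))$ for any $G$. Expanding $\mu_H$ by \eqref{Mu} gives \eqref{Ser}, summed over all $r\ge0$ and $n_i\ge1$, with
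\[
K_{\bn}(v,\bt)=\frac1{r!\,n_1\cdots n_r}\sum_{I\subseteq\{1,\dots,r\}}(-1)^{r-|I|}\,\pr\Bigl(X_0+\sum_{i\in I}(Z_i-ct_i)^+>x\Bigr).
\]
Here the $Z_i$ have laws $G^{*n_i}$ and are independent of each other and of $X_0$.

The law of $(Z_i-ct_i)^+$ differs from $\delta_0$ by $2\pr(Z_i>ct_i)$ in norm. So the error in $\pr(\tau\le t)$ caused by stopping at order $m$ is at most
\[
\sum_{r>m}\frac{(2C(t))^r}{r!},\qquad
C(t)=\sum_{n=1}^\infty\frac1n\int_{[0,t]}G^{*n}((cy,\infty))\,F^{*n}(dy)<\infty,
\]
uniformly in $u$. Thus series of finite order approximate the finite time ruin probability for every claim size law, while an exact one exists only when the claims have a rational transform.

\end{document}
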